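\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title[A short proof of the sharp bound for Bianchi modular forms]
{A short proof of the sharp bound for multiplicities of Bianchi modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

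\begin{abstract}
We give a short proof of Fu's degree-one saving for the number of cohomological cusp forms
of fixed level and growing weight on $\SL_2$ over a number field with a complex place, and
of the theorem on Iwasawa modules behind it.
By Taylor's formula, an element of the Iwasawa algebra acts on polynomials as a differential
operator. Lagrange interpolation bounds the order of its leading term independently of the
weight, and a triangular minor then bounds its kernel, with an explicit constant.
No enveloping algebras, distribution algebras or completed homology are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix a number field $F$ with $r_1$ real and $r_2$ complex places, and put $r=r_1+2r_2$ and
$F_\infty=F\otimes_\QQ\RR$. Write $K_\infty$ for a maximal compact subgroup of
$\SL_2(F_\infty)$. A compact open subgroup $K_f\subset\SL_2(\bA_F^\infty)$ determines the
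locally symmetric space
\[ Y(K_f):=\SL_2(F)\backslash\SL_2(\bA_F)/K_fK_\infty. \]
A \emph{weight} is a tuple $\bk=(k_1,\dots,k_{r_1+r_2})$ of positive even integers indexed by
the infinite places, with the real places first. The associated representation $V_\bk$ of
$\SL_2(F_\infty)$ has the factor $\Sym^{k_i-2}$ at a real place and the factor
$\Sym^{k_i/2-1}\otimes\overline{\Sym}^{k_i/2-1}$ at a complex place.
Denote by $S_\bk(K_f)$ the space of cusp forms of level $K_f$ that are cohomological for
$V_\bk$, and set
\[ \Delta(\bk):=\prod_{i\le r_1}k_i\cdot\prod_{i>r_1}k_i^2. \]

For totally real $F$, the dimension of $S_\bk(K_f)$ grows like $\Delta(\bk)$, by Shimizu
\cite{Shi63}. It is smaller once $F$ has a complex place.
Over an imaginary quadratic field, Finis, Grunewald and Tirao \cite{FGT10} obtained the upper
bound $O(k^2/\log k)$, and a lower bound of order $k$ from base change.
In parallel weight $k$, Marshall \cite{Mar12} and Hu \cite{Hu21} reached the exponents
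$r-1/3+\epsilon$ and $r-1/2+\epsilon$ by mod $p$ methods.
Fu then saved a full power. The purpose of this paper is to give a simpler proof of that result.

\begin{thm}[{\cite[Thm 1.2]{Fu}}]\label{main}
Suppose $r_2\ge1$, and fix $K_f$. Then for all weights $\bk$,
\[ \dim_\CC S_\bk(K_f)\ll_{K_f}\frac{\Delta(\bk)}{\min_i k_i}. \]
In particular, $\dim_\CC S_\bk(K_f)\ll_{K_f}k^{r-1}$ for $\bk=(k,\dots,k)$.
\end{thm}

\begin{cor}[{\cite[Cor 1.3]{Fu}}]\label{bianchi}
Let $F$ be imaginary quadratic and $\bk=(k)$. Then $\dim_\CC S_\bk(K_f)\ll_{K_f}k$.
If $K_f$ is small enough and $q\in\{1,2\}$, then
$\dim_\CC H^q_c(Y(K_f),V_\bk)\asymp_{K_f}k$ as $k\to\infty$.
\end{cor}

We also recover the local theorem of \cite{Fu}. Let $p$ be an odd prime and $r\ge1$. For
$n\ge1$ put
\[ H(n):=\ker\bigl(\SL_2(\ZZ_p)\to\SL_2(\ZZ/p^n)\bigr),\qquad G(n):=H(n)^r, \]
and abbreviate $H=H(1)$, $G=G(1)$ and $\Lambda=\ZZ_p[[G]][1/p]$.
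For $\bfm\in\NN^r$, where $\NN=\{0,1,\dots\}$, let $W_\bfm$ be the representation
$\boxtimes_{i=1}^r\Sym^{m_i}\QQ_p^2$ of $G$, and put
\[ D(\bfm):=\dim W_\bfm=\prod_{i=1}^r(m_i+1),\qquad
   E(\bfm):=\sum_{i=1}^r\prod_{j\ne i}(m_j+1). \]
The polynomial $E$ has degree $r-1$, and it is multiplicity-free, meaning that it has degree at
most one in each variable. It satisfies
\begin{equation}\label{ED}
E(\bfm)\le\frac{r\,D(\bfm)}{\min_i(m_i+1)}.
\end{equation}

\begin{thm}[{\cite[Thm 1.4]{Fu}}]\label{local}
For every finitely generated $\Lambda$-module $M$ of rank $d$ there is a constant $C$ such that,
for all $\bfm\in\NN^r$ and all $i\ge1$,
\[ \bigl|\dim H_0(G,M\otimes W_\bfm)-d\,D(\bfm)\bigr|\le C\,E(\bfm),\qquad
   \dim H_i(G,M\otimes W_\bfm)\le C\,E(\bfm). \]
\end{thm}

Both theorems will be deduced from the following estimate for a single operator.

\begin{thm}\label{kernel}
If $\delta\in\ZZ_p[[G]]$ has non-zero image in $\FF_p[G/G(n)]$, then for all $\bfm\in\NN^r$,
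\[ \dim_{\QQ_p}\ker(\delta\mid W_\bfm)\le r\,p^{3n}\,E(\bfm). \]
\end{thm}

With an unspecified constant, such an estimate is the core of \cite{Fu}.
There $\delta$ is mapped to a completed enveloping algebra by the microlocalisation of
\cite{AW13}. The hardest step shows that $\delta$ survives in the central quotients of that
algebra. It requires either the structure theory of locally analytic distribution algebras
\cite[\S5]{Fu} or the faithfulness of affinoid Verma modules \cite{AW14}.
A compactness argument and a count in the Poincar\'e--Birkhoff--Witt filtration finish the
estimate.
The later treatments known to us keep this machinery.
Guerrero S\'anchez and Souza \cite{GS} replace completed homology by ranks of matrices and
$\ell^2$-Betti numbers, but take Fu's estimate over the enveloping algebra as an input.
Zehavi \cite{Zeh} bounds such kernels for symplectic groups, using enveloping algebras and
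\cite{AW14}.

Our proof of Thm \ref{kernel} occupies \S\S\ref{interp}--\ref{growth} and quotes nothing.
It rests on the fact that $H$ acts \emph{freely}, by M\"obius transformations, on the orbit of a
variable $z$. Lagrange interpolation on this orbit shows that polynomials in $z\cdot g$
approximate the characteristic function of any coset. Hence $\delta$, viewed as a measure, has a
moment that is not too small. These moments are, up to factorials, the coefficients of $\delta$
as a differential operator on $W_\bfm$. The largest coefficient produces a large triangular minor.

In \S\ref{locapp} we pass from elements to matrices, using that $\Lambda$ is a Noetherian domain,
and prove Thm \ref{local}.
In \S\ref{global} we find that the interior cohomology of $Y(K_f)$ has dimension
$b\,D(\bfm)+O(E(\bfm))$, with $b$ independent of $\bfm$.
That cohomology classically vanishes when the weights at two conjugate embeddings differ, so $b=0$.
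Thus we need neither limit multiplicities nor the theorem of Calegari and Emerton \cite{CE09}
that completed homology is torsion.

Several ingredients are borrowed.
The plan of bounding one operator by a count modulo $p$, after a non-vanishing statement uniform
in the weight, is Fu's.
Lem \ref{lagrange} is an explicit case of the $p$-adic Stone--Weierstrass theorem \cite{Kap50},
in the style of Amice's interpolation \cite{Ami64}.
M\"obius transformations of $p$-adic points appear in this problem in \cite{Mar12}, and completed
differential operators on flag varieties are central to \cite{AW13}.
The leading term argument is modelled on Weierstrass division.
The passage from elements to matrices and cochain complexes follows \cite{FL06} and \cite{GS}.
The idea of reading off the leading coefficient from weights where the cohomology is known is
used in \cite{GS} for hyperbolic $3$-manifolds.
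Our contribution is the direct proof of Thm \ref{kernel}, with its explicit constant.

\section{Results on interpolation}\label{interp}

Let $R$ be the $p$-adic completion of the localisation of $\ZZ_p[z_1,\dots,z_r]$ at the prime
ideal $(p)$. It is a complete discrete valuation ring with uniformiser $p$.
Let $L=R[1/p]$, with valuation $v$ normalised by $v(p)=1$.
The valuation of a polynomial in $\QQ_p[z_1,\dots,z_r]$ is the least valuation of its coefficients.
By the quotient rule and continuity, the $\partial_i=\partial/\partial z_i$ extend to commuting
$\QQ_p$-linear derivations of $L$ which preserve $R$.

The group $H$ acts on the set $R$ from the right by
\[ x\cdot g:=\frac{ax+c}{bx+d},\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in H. \]
Here $bx+d\in1+pR$ and $x\cdot g\in x+pR$.
For $g\in H$ put $\omega(g):=\sup\{n:g\in H(n)\}$.

\begin{lem}\label{isometry}
If $x$ is one of the variables $z_i$, then $v(x\cdot g-x\cdot h)=\omega(gh^{-1})$ for all
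$g,h\in H$.
\end{lem}

\begin{proof}
For $y,y'\in R$ we have $y\cdot g-y'\cdot g=(y-y')/((by+d)(by'+d))$.
So $H$ acts by isometries, and we may assume $h=1$. Then
\[ x\cdot g-x=\frac{-bx^2+(a-d)x+c}{bx+d} \]
has valuation $t=\min\{v(b),v(a-d),v(c)\}$, and clearly $t\ge\omega(g)$.
Conversely, $g$ is congruent modulo $p^t$ to the scalar $a$, so $a^2\equiv1\pmod{p^t}$.
Since $a+1\equiv2\pmod p$ is a unit, $a\equiv1\pmod{p^t}$. Hence $\omega(g)\ge t$.
\end{proof}

For $g=(g_1,\dots,g_r)\in G$ we write $z\cdot g:=(z_1\cdot g_1,\dots,z_r\cdot g_r)\in R^r$.

\begin{lem}\label{lagrange}
Let $U$ be a coset of $G(n)$ in $G$, with characteristic function $1_U$.
There is a polynomial $P\in L[X_1,\dots,X_r]$, whose coefficients have valuation at least
$-rp^{3n}/2$, such that
\[ P(z\cdot g)\in 1_U(g)+pR\qquad\text{for all }g\in G. \]
\end{lem}

\begin{proof}
The coset $U$ is a product of $r$ cosets of $H(n)$, and $P$ will be a product of $r$ polynomials
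in one variable. So it is enough to treat one coset $H(n)h_0\subset H$ and one variable $x=z_i$,
with the bound $-p^{3n}/2$.

Extend $h_0$ to a set of representatives $h_0,\dots,h_l$ of $H/H(n)$, and take the Lagrange
polynomial
\[ P(X):=\prod_{t\ne0}\frac{X-x\cdot h_t}{x\cdot h_0-x\cdot h_t}. \]
On each non-trivial coset of $H(n)$ the function $\omega$ is constant and less than $n$.
Let $e$ be the sum of these $l$ values. Then
\[ e\le\sum_{j=1}^{n-1}[H(j):H(n)]=\sum_{j=1}^{n-1}p^{3(n-j)}\le p^{3n}/2. \]
Let $g\in H(n)h_s$. The elements $gh_t^{-1}$ with $t\ne s$ represent each non-trivial coset once,
so Lem \ref{isometry} gives
\begin{equation}\label{homog}
\sum_{t\ne s}v(x\cdot g-x\cdot h_t)=e.
\end{equation}
Taking $g=h_0$, we see that the denominator of $P$ has valuation $e$. This gives the bound on the
coefficients.

If $s\ne0$, then \eqref{homog} and Lem \ref{isometry} give
\[ v(P(x\cdot g))=v(x\cdot g-x\cdot h_s)-v(x\cdot g-x\cdot h_0)\ge n-(n-1)=1. \]
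If $s=0$, then each factor of $P(x\cdot g)$ has the form
\[ 1+\frac{x\cdot g-x\cdot h_0}{x\cdot h_0-x\cdot h_t}, \]
which lies in $1+pR$, again by Lem \ref{isometry}.
\end{proof}

\section{Growth of kernels of Iwasawa operators}\label{growth}

We use the usual multi-index notation. For $\beta,\gamma\in\NN^r$, the relation $\beta\le\gamma$
is componentwise, and $|\gamma|=\sum_i\gamma_i$. Fix $\bfm$, and let
$I:=\{\gamma\in\NN^r:\gamma\le\bfm\}$.
Dehomogenising binary forms identifies $W_\bfm$ with the $\QQ_p$-span in $L$ of the monomials
$z^\gamma$, $\gamma\in I$. The action is
\[ gf=j(g)\,f(z\cdot g),\qquad j(g):=\prod_{i=1}^r(b_iz_i+d_i)^{m_i}\in1+pR, \]
where $b_i,d_i$ are the entries in the second column of $g_i$.

Let $\delta$ and $n$ be as in Thm \ref{kernel}, and put $N:=rp^{3n}$.
By the definition of $\ZZ_p[[G]]$, the element $\delta$ is a finitely additive $\ZZ_p$-valued
measure on the compact open subsets of $G$. The hypothesis says that $\delta(U)$ is a unit for
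some coset $U$ of $G(n)$.
A continuous function $\phi:G\to L$ has an integral $\int\phi\,d\delta$, the limit of its Riemann
sums. The integral is $L$-linear in $\phi$, and it lies in $p^tR$ if $\phi$ takes values in $p^tR$.

The action of $\delta$ on $W_\bfm$ is $\delta f=\int gf\,d\delta(g)$.
Expanding the polynomial $f(z\cdot g)$ around $z$ by Taylor's formula, we get
\begin{equation}\label{taylor}
\delta f=\sum_{\gamma\in\NN^r}u_\gamma\,\partial^\gamma f,\qquad
u_\gamma:=\frac1{\gamma!}\int j(g)\,(z\cdot g-z)^\gamma\,d\delta(g)\in L.
\end{equation}
The $u_\gamma$ are defined for all $\gamma$, although only those with $\gamma\in I$ contribute to
the sum. They depend on $\bfm$, but the following bounds do not.

\begin{prop}\label{coeff}
We have $v(u_\gamma)\ge|\gamma|/2$ for every $\gamma$, and $v(u_\gamma)\le N/2$ for at least one
$\gamma$.
\end{prop}

\begin{proof}
The integrand in \eqref{taylor} takes values in $p^{|\gamma|}R$, and
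$v(\gamma!)\le|\gamma|/(p-1)\le|\gamma|/2$. This proves the first claim.

Choose $U$ with $\delta(U)$ a unit, and let $P$ be given by Lem \ref{lagrange}.
Write $P(X)=\sum_\gamma\lambda_\gamma(X-z)^\gamma$. As $z\in R^r$, we still have
$v(\lambda_\gamma)\ge-N/2$. Since $j(g)\in1+pR$,
\[ \sum_\gamma\lambda_\gamma\,\gamma!\,u_\gamma=\int j(g)\,P(z\cdot g)\,d\delta(g)
   \in\delta(U)+pR. \]
This finite sum is a unit of $R$. So one of its terms has valuation at most $0$, and for that term
$v(u_\gamma)\le N/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $w:=\min_\gamma v(u_\gamma)$. By Prop \ref{coeff} we have $0\le w\le N/2$, and the minimum is
attained only at indices with $|\gamma|\le N$.
Let $\alpha$ be the largest of these indices for the lexicographic order $\preceq$. Then
\begin{equation}\label{leading}
|\alpha|\le N,\qquad v(u_\alpha)=w,\qquad v(u_\gamma)>w\quad\text{for }\gamma\succ\alpha.
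\end{equation}

Differentiate \eqref{taylor}. For $\beta\in I$ and $f\in W_\bfm$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\partial^\beta(\delta f)=\sum_{\gamma\in I}A_{\beta,\gamma}\,\partial^\gamma f,\qquad
A_{\beta,\gamma}:=\sum_{\nu\le\beta,\ \nu\le\gamma}\binom\beta\nu\,\partial^{\beta-\nu}u_{\gamma-\nu}.
\end{equation}
Consider the $L$-linear map
\[ \theta:L\otimes_{\QQ_p}W_\bfm\to L^I,\qquad
   \lambda\otimes f\mapsto(\lambda\,\partial^\gamma f)_{\gamma\in I}. \]
It is an isomorphism, because the matrix $(\partial^\gamma z^\beta)_{\gamma,\beta\in I}$ is
triangular with diagonal entries $\gamma!\ne0$.
By \eqref{leibniz} we have $\theta\circ(1\otimes\delta)=A\circ\theta$, where
$A=(A_{\beta,\gamma})_{\beta,\gamma\in I}$.
Therefore the rank of $\delta$ on $W_\bfm$ equals the rank of $A$ over $L$.

The $\partial_i$ do not decrease valuations, so $A$ has entries in $p^wR$.
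Suppose $\gamma\succeq\alpha+\beta$. For $\nu\le\beta$ we have
\[ \gamma-\nu\succeq\alpha+(\beta-\nu)\succeq\alpha, \]
and $\gamma-\nu=\alpha$ only if $\gamma=\alpha+\beta$ and $\nu=\beta$.
So \eqref{leading} shows that, modulo $p^{w+1}R$,
\[ A_{\beta,\gamma}\equiv0\quad\text{if }\gamma\succ\alpha+\beta,\qquad
   A_{\beta,\gamma}\equiv u_\alpha\quad\text{if }\gamma=\alpha+\beta. \]
Put $J:=\{\beta\in I:\alpha+\beta\in I\}$. The square matrix
$(p^{-w}A_{\beta,\alpha+\beta'})_{\beta,\beta'\in J}$ is then triangular modulo $p$, with units on
the diagonal. Hence $A$ has rank at least $\#J$.

Finally, every $\beta\in I\setminus J$ satisfies $m_i-\alpha_i<\beta_i\le m_i$ for some $i$. Thus
\[ \dim\ker(\delta\mid W_\bfm)\le\#(I\setminus J)
   \le\sum_{i=1}^r\alpha_i\prod_{j\ne i}(m_j+1)\le N\,E(\bfm). \qedhere \]
\end{proof}

\begin{rem}
The order of growth cannot be improved. If $g$ is a non-trivial unipotent element of the $i$-th
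factor of $G$, then the kernel of $g-1$ on $W_\bfm$ has dimension $\prod_{j\ne i}(m_j+1)$.
\end{rem}

\section{Local applications to matrices and Iwasawa modules}\label{locapp}

We use the standard fact that $\Lambda$ is a left and right Noetherian domain of finite global
dimension (\cite{Laz65}; see also \cite[Ch.~7]{DDSMS99} and \cite{Ven02}).
So $\Lambda$ has a division ring of fractions $\cL$, flat over $\Lambda$ on both sides, and finitely
many elements of $\cL$ have a common denominator on either side.
The rank of a finitely generated $\Lambda$-module is its dimension after extending scalars to $\cL$.

A matrix $B$ over $\Lambda$ acts by left multiplication on columns with entries in $\cL$, and on
columns with entries in $W_\bfm$. We write $\rk B$ for the rank over $\cL$ of the first map, and
$\rk_\bfm B$ for the rank over $\QQ_p$ of the second.
From now on, implied constants never depend on $\bfm$.

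\begin{prop}\label{matrix}
For every matrix $B$ over $\Lambda$, we have $\rk_\bfm B=(\rk B)\,D(\bfm)+O(E(\bfm))$.
\end{prop}

\begin{proof}
Every non-zero element of $\Lambda$ can be scaled by a power of $p$ to lie in
$\ZZ_p[[G]]\setminus p\ZZ_p[[G]]$. It then has non-zero image in some $\FF_p[G/G(n)]$.
So Thm \ref{kernel} proves the claim for $1\times1$ matrices.

In general, let $B$ have $t$ columns and put $s=\rk B$.
Choose invertible matrices $S,T$ over $\cL$ with $SBT=\mathrm{diag}(I_s,0)$, and non-zero
$x,y\in\Lambda$ such that $xS$ and $Ty$ have entries in $\Lambda$.
Then $(xS)B(Ty)=\mathrm{diag}(xy\,I_s,0)$ with $xy\ne0$, so
\[ \rk_\bfm B\ge s\cdot\rk_\bfm(xy)\ge s\,D(\bfm)-O(E(\bfm)). \]
The last $t-s$ columns of $Ty$ form a matrix $B'$ over $\Lambda$ with $BB'=0$ and $\rk B'=t-s$.
The lower bound just proved, applied to $B'$, gives
\[ \rk_\bfm B\le t\,D(\bfm)-\rk_\bfm B'\le s\,D(\bfm)+O(E(\bfm)). \qedhere \]
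\end{proof}

\begin{cor}\label{complex}
Let $C_\bullet$ be a complex of finitely generated free right $\Lambda$-modules. For each $i$,
\[ \dim H_i(C_\bullet\otimes_\Lambda W_\bfm)=b_i\,D(\bfm)+O(E(\bfm)), \]
where $b_i$ is the rank of $H_i(C_\bullet)$.
\end{cor}

\begin{proof}
Let $C_i=\Lambda^t$, and let $B,B'$ be the matrices of the differentials leaving and entering $C_i$.
The left side equals $t\,D(\bfm)-\rk_\bfm B-\rk_\bfm B'$, and $b_i=t-\rk B-\rk B'$ by the flatness
of $\cL$. Now apply Prop \ref{matrix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Regard $M$ as a right module through $g\mapsto g^{-1}$, which does not change its rank.
Choose a resolution $C_\bullet\to M$ by finitely generated free modules.
With the diagonal action of $G$, each $C_i\otimes_{\QQ_p}W_\bfm$ is again free, and its
coinvariants are $C_i\otimes_\Lambda W_\bfm$. Hence
\[ H_i(G,M\otimes W_\bfm)\simeq H_i(C_\bullet\otimes_\Lambda W_\bfm). \]
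Cor \ref{complex} applies with $b_0=d$ and $b_i=0$ for $i\ge1$.
These groups vanish for $i$ above the global dimension of $\Lambda$, so one constant serves for
all $i$.
\end{proof}

\section{Global applications to cusp forms}\label{global}

We return to the number field $F$ of degree $r$, and assume $r_2\ge1$.
Fix an odd prime $p$ that is totally split in $F$, and a field embedding $\iota:\QQ_p\to\CC$.
If $\sigma_1,\dots,\sigma_r$ are the embeddings of $F$ in $\QQ_p$, then the $\iota\sigma_i$ are its
embeddings in $\CC$. We number them so that $\iota\sigma_1$ and $\iota\sigma_2$ are complex
conjugate.

Shrinking $K_f$ can only enlarge $S_\bk(K_f)$. So we assume that $K_f$ lies in the principal
congruence subgroup of level $p$ of $\SL_2(\widehat{\cO}_F)$.
The $\sigma_i$ then embed $\Gamma:=\SL_2(F)\cap K_f$ in $G$. In particular $\Gamma$ is
torsion-free, and $\ZZ[\Gamma]\subset\Lambda$. By strong approximation,
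\[ Y:=Y(K_f)=\Gamma\backslash\SL_2(F_\infty)/K_\infty. \]
Each $W_\bfm$ is a local system on $Y$. Its \emph{interior cohomology} $H^q_!(Y,W_\bfm)$ is the
image of $H^q_c(Y,W_\bfm)\to H^q(Y,W_\bfm)$.
Extending scalars along $\iota$ does not change the dimension of any of these spaces.

To a weight $\bk$ we attach $\bfm(\bk)\in\NN^r$. Its entry is $k_i-2$ at the embedding belonging to
a real place, and $k_i/2-1$ at both embeddings belonging to a complex place.
Then $W_{\bfm(\bk)}\otimes_\iota\CC\simeq V_\bk$ as representations of $\Gamma$.
We need the following two classical parts of the Eichler--Shimura--Harder description of the
cohomology.

\begin{thm}\label{ES}
\begin{enumerate}
\item If $\bfm(\bk)\ne0$, then $\dim_\CC S_\bk(K_f)\le\dim H^{r_1+r_2}_!(Y,W_{\bfm(\bk)})$.
\item If $m_1\ne m_2$, then $H^q_!(Y,W_\bfm)=0$ for all $q$.
\end{enumerate}
\end{thm}

For non-trivial coefficients, interior and cuspidal cohomology coincide, and (1) is the
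Eichler--Shimura isomorphism. See \cite[\S3]{Har87} and \cite[Cor 5.5]{Bor81}, or the summary in
\cite[\S2.1]{Mar12}.
Part (2) then follows from \cite[II, Prop 6.12]{BW80}: an irreducible unitary representation has no
$(\mathfrak g,K_\infty)$-cohomology with coefficients in an irreducible finite-dimensional
representation that is not isomorphic to its conjugate dual.

\begin{prop}\label{interior}
For every $q$, we have $\dim H^q_!(Y,W_\bfm)=O(E(\bfm))$ for $\bfm\in\NN^r$.
\end{prop}

\begin{proof}
By \cite{BS73}, $Y$ is the interior of a compact manifold with boundary $\overline Y$.
Choose a finite triangulation of $(\overline Y,\partial\overline Y)$, and lift each simplex to the
universal cover.
The cochain complexes of $\overline Y$, of $\partial\overline Y$ and of the pair, with coefficients
in $W_\bfm$, are then given by matrices over $\ZZ[\Gamma]$ that do not depend on $\bfm$.
Thus each has the form $C_\bullet\otimes_\Lambda W_\bfm$ for a fixed complex $C_\bullet$ as in
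Cor \ref{complex}.

The long exact sequence of the pair, with coefficients in $W_\bfm$, can be truncated to
\[ 0\to H^0_c(Y)\to H^0(Y)\to H^0(\partial\overline Y)\to\cdots\to
   H^{q-1}(\partial\overline Y)\to H^q_c(Y)\to H^q_!(Y)\to0. \]
So $\dim H^q_!(Y,W_\bfm)$ is an alternating sum of dimensions to which Cor \ref{complex} applies.
Hence there is an integer $b$, independent of $\bfm$, with
\[ \dim H^q_!(Y,W_\bfm)=b\,D(\bfm)+O(E(\bfm)). \]
Take $\bfm=(t+1,t,\dots,t)$ and let $t\to\infty$.
The left side is zero by Thm \ref{ES}(2), and $E(\bfm)/D(\bfm)\to0$ by \eqref{ED}.
Therefore $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The single weight with $\bfm(\bk)=0$ affects only the constant. For any other weight put
$\bfm=\bfm(\bk)$. Then $D(\bfm)\le\Delta(\bk)$ and $\min_i(m_i+1)\ge\frac12\min_ik_i$.
By Thm \ref{ES}(1), Prop \ref{interior} and \eqref{ED},
\[ \dim_\CC S_\bk(K_f)\ll_{K_f}E(\bfm)\le\frac{2r\,\Delta(\bk)}{\min_ik_i}. \]
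In parallel weight $\Delta(\bk)=k^r$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bianchi}]
The first assertion is Thm \ref{main} with $r=2$. For the second, keep $K_f$ as above.
Each component of $\partial\overline Y$ is a $2$-torus. Its fundamental group is conjugate in
$\SL_2(F)$ to a lattice in the unipotent subgroup, and so has a one-dimensional space of invariants
in $V_\bk$.
Since $V_\bk$ is self-dual and the torus has Euler characteristic zero, its cohomology with
coefficients in $V_\bk$ has dimensions $1,2,1$. Hence
\[ \dim H^q_c(Y,V_\bk)=\dim H^q_!(Y,V_\bk)+O(1), \]
which is $O(k)$ by Prop \ref{interior}.

For the lower bound we quote, as \cite{Fu} does, the base change estimate
$\dim_\CC S_\bk(K_f)\gg k$ for large $k$ \cite{FGT10}.
With Thm \ref{ES}(1) it settles $q=1$. The case $q=2$ follows because $H^1_!(Y,V_\bk)$ and
$H^2_!(Y,V_\bk)$ are Poincar\'e dual.
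\end{proof}

\end{document}
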